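\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\negl}{\operatorname{neg}}
\newcommand{\Ob}{\mathsf O}
\newcommand{\Ent}{\mathsf H}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title[Optimal rate in the weak invariance principle]{The optimal rate in the weak invariance principle under Gou\"ezel's mixing condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of convergence in the weak invariance principle for non-stationary sequences which have moments of order $2+2\delta$ and satisfy Gou\"ezel's condition on characteristic functions. For $\delta<9/2$ the Prokhorov distance is at most a constant times $N^{-\delta/(3+2\delta)}(\log N)^{(1+2\delta)/(3+2\delta)}$. This order is attained, logarithm included. For $\delta\ge 9/2$ the rate is $N^{-3/8+o(1)}$, and the exponent $3/8$ cannot be improved even when every variable is normal. Thus the exponent of the independent case persists up to the eleventh moment and no further. The bounds apply to Markov chains with a spectral gap.
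\end{abstract}

\maketitle

\section{Introduction}

Let $(X_i)_{i\ge1}$ be real random variables (r.v.'s) such that the variance of $X_1+\dots+X_N$ is close to $\sigma^2N$. To quantify the invariance principle, one constructs the $X_i$ together with independent standard normal r.v.'s $W_i$ and bounds
\[
\Delta_N=\max_{k\le N}\Big|\sum_{i\le k}(X_i-\E X_i-\sigma W_i)\Big|.
\]
The rate in the weak invariance principle is the infimum $\pi_N$ of the numbers $\varrho$ for which some construction gives $\PP(\Delta_N>\varrho\sqrt N)\le\varrho$. By Strassen's theorem, $\pi_N$ is the Prokhorov distance between the rescaled polygonal lines of the two walks. Replacing the Gaussian line by Brownian motion changes it by $O(N^{-1/2}\log N)$. For independent r.v.'s with bounded moments of order $p=2+2\delta$, the optimal orders are $N^{1/p}$ for $\Delta_N$ and $N^{-\delta/(3+2\delta)}$ for $\pi_N$; see Borovkov \cite{Bor}, Koml\'os, Major and Tusn\'ady \cite{KMT} and Sakhanenko \cite{Sak}.

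Under dependence, the order $N^{1/p}$ has been reached for all $p$ when the process is a function of independent innovations or has a suitable Markov structure \cite{BLW,CDM,CDKM,KW}. Merlev\`ede and Rio \cite{MR} treat stationary strongly mixing sequences with $p<3$. Martingale and block methods give rates for $\pi_N$ no better than $N^{-1/4}$; see \cite{AM,LW} and the recent paper \cite{FW}.

Gou\"ezel \cite{Gou} introduced a mixing condition which involves only characteristic functions of block sums, and which follows from a spectral gap. It supplies neither innovations nor a mixing filtration. He proved that it implies $\Delta_N=o(N^\lambda)$ almost surely for $\lambda>p/(4p-4)$; see also \cite{DH}. Under the same condition, Grama, Le Page and Peign\'e \cite{GLP} obtained
\begin{equation}\label{old}
\pi_N=O\big(N^{-\frac{\alpha}{3+2\alpha}\frac{1+\alpha}{1+2\alpha}}\big)\qquad\text{for every }\alpha<\delta.
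\end{equation}
This exponent is always below $1/4$. We know of no better bound under their hypotheses.

It is natural to ask whether the rate of the independent case holds under these hypotheses. We show that the optimal exponent for $\pi_N$ is
\[
\min\Big\{\frac{\delta}{3+2\delta},\ \frac38\Big\}.
\]
So the answer is positive, up to a necessary logarithm, for $\delta<9/2$, and negative for $\delta>9/2$. The optimal exponent for $\Delta_N$, in probability, is $\max\{1/p,1/8\}$.

The proof has three parts. First, sums are observed along a Cantor-like tree whose nodes are closed at random, so that their interior is hidden. A Poincar\'e inequality of higher order shows that what remains visible behaves, in the mixing condition, like a small number of blocks. Second, this yields conditional local limit theorems and a Gaussian coupling at the visible points. Third, the hidden intervals are filled in by minimizing entropy.

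The exponent $1/8$ arises as follows. If an error $s$ is allowed, a gap of length $s^2$ costs nothing, and it decouples about $s^2$ blocks. So the blocks longer than $N/s^2$ can all be kept, while the shorter ones must be closed with probability $s^{-2}$. Filling them in costs $s^{-2}\sqrt{N/s^2}$, which is at most $s$ when $N\le s^8$.

Several ingredients are borrowed. Smoothing by variables with compactly supported characteristic function, and Cantor-like gaps, come from \cite{Gou}. Successive conditional quantile transforms come from \cite{KMT}, and the cumulant method is that of \cite{SS}. The damping of high-degree functions by random resampling is the basic idea of noise sensitivity \cite{BKS}. The entropy argument was suggested by the comparison of noise with erasure in \cite{Sam} and by the variational scheme of \cite{JKO}. Logarithmic factors like ours are familiar from Fuk--Nagaev inequalities under geometric mixing \cite{Rio}.

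Section~\ref{S:main} states the results and Section~\ref{S:markov} applies them to Markov chains. Section~\ref{S:not} sets up the construction. Sections~\ref{S:aux} and~\ref{S:proof} prove the main theorem, and Section~\ref{S:other} proves the remaining ones. A maximal inequality is given in Section~\ref{S:max}, and two general lemmas in Section~\ref{S:app}.

We write $S(I)=\sum_{i\in I}X_i$, $\Cov(F,F')=\E FF'-\E F\,\E F'$ and $\sinc y=(\sin y)/y$. The density of $N(0,L)$ is $\varphi_L$. Probability spaces are enlarged when needed.

\section{Main results}\label{S:main}

The hypotheses are those of \cite{GLP}.

\smallskip\noindent\textbf{Condition C1.} \emph{There are positive constants $\eps_0\le1$, $\lambda_0,\lambda_1,\lambda_2$ with the following property. Let $I_1,\dots,I_{M_1}$ be consecutive intervals of indices, followed, after a gap of $g\ge0$ indices, by consecutive intervals $I_{M_1+1},\dots,I_{M_1+M_2}$. If all $|t_m|\le\eps_0$, then}
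\[
\Big|\Cov\Big(e^{i\sum_{m\le M_1}t_mS(I_m)},e^{i\sum_{m>M_1}t_mS(I_m)}\Big)\Big|
\le\lambda_0e^{-\lambda_1g}\big(1+\max_m|I_m|\big)^{\lambda_2(M_1+M_2)}.
\]

\noindent\textbf{Condition C2.} \emph{For some $\delta>0$, $\sup_i\|X_i\|_{2+2\delta}\le\mu_\delta<\infty$.}

\smallskip\noindent\textbf{Condition C3.} \emph{For some $\sigma,\tau>0$, every interval $I$ satisfies $|\operatorname{Var}S(I)-\sigma^2|I||\le\tau$.}

\smallskip
In \cite{GLP} the last bound is $\tau|I|^\gamma$ for all $\gamma>0$, which is equivalent. Put
\[
p=2+2\delta,\qquad\beta=\max\{1/p,1/8\},\qquad\Lambda=1+\lambda_0+\mu_\delta+\tau.
\]
Positive constants $c,C$, and those implied by $O(\cdot)$, may change from line to line. They depend only on $\eps_0,\lambda_1,\lambda_2,\delta,\sigma$ and on the number $\eps$ below.

\begin{theorem}\label{T:main}
Assume C1--C3 and let $\eps>0$. For every $N\ge1$ there is a construction of $(X_i)$ and $(W_i)$ such that
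\begin{equation}\label{main}
\PP(\Delta_N>x)\le C\Lambda^C\,\frac{N\log^{p-1}(1+x)}{x^p}\qquad\text{for all }x\ge N^{\beta+\eps}.
\end{equation}
\end{theorem}

If $p<11$, then $3/(2p+2)>\beta$, and we may take $x=N^{3/(2p+2)}(\log N)^{(p-1)/(p+1)}$. If $p\ge11$, we take $x=N^{1/8+\eps}$. This gives the following rates.

\begin{corollary}\label{C:prok}
Assume C1--C3 and let $N\ge3$. If $\delta<9/2$, then
\[
\pi_N\le C\Lambda^CN^{-\frac{\delta}{3+2\delta}}(\log N)^{\frac{1+2\delta}{3+2\delta}}.
\]
If $\delta\ge9/2$, then $\pi_N\le C\Lambda^CN^{-3/8+\eps}$ for every $\eps>0$.
\end{corollary}

For example, three moments give $N^{-1/8}\sqrt{\log N}$, where \eqref{old} gives $N^{-3/32+\eps}$. Both parts of the corollary are sharp.

\begin{theorem}\label{T:lower}
a) For every $\delta>0$ there is a sequence satisfying C1--C3 for which $\pi_N\ge cN^{-\frac{\delta}{3+2\delta}}(\log N)^{\frac{1+2\delta}{3+2\delta}}$ for all large $N$.

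b) There is a sequence of pairwise independent standard normal r.v.'s satisfying C1 such that, for every construction and all large $N$,
\[
\PP\big(\Delta_N\ge cN^{1/8}(\log N)^{-1/2}\big)\ge1/20.
\]
This sequence satisfies C2 for every $\delta$ and C3 with $\sigma=1$, and $\pi_N\ge cN^{-3/8}(\log N)^{-1/2}$.
\end{theorem}

The construction in Theorem~\ref{T:main} depends on $N$. In a smaller range of $x$, one construction serves for all $N$.

\begin{theorem}\label{T:single}
Assume C1--C3, and let $\beta'=\max\{1/p,1/4\}$ and $\eps>0$. There is a single construction for which the inequality in \eqref{main} holds for all $N$ and all $x\ge N^{\beta'+\eps}$. In particular $\Delta_N=O(N^{\beta'+\eps})$ almost surely.
\end{theorem}

This range contains that of \cite[Theorem 2.1]{GLP}. At $x=N^{1/2-\rho}$, the bound $N^{-\alpha\frac{1+\alpha}{1+2\alpha}+\rho(2+2\alpha)}$ of that theorem becomes $N^{-\alpha+\rho(2+2\alpha)}$. For real sequences, the almost sure statement lowers Gou\"ezel's exponent $p/(4p-4)$ for every finite $p$.

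Two limitations should be noted. We do not prove that $1/4$ can be replaced by $1/8$ in Theorem~\ref{T:single}. Also, our constant is polynomial in $\Lambda$, but its degree is larger than the degree $2+2\delta$ in \cite{GLP}.

\section{Applications to Markov walks}\label{S:markov}

Let $(x_k)$ be a Markov chain with transition operator $\mathbf P$, let $f$ be a real function on its state space, and let $\mathcal B$ be a Banach space of functions. Hypotheses M1--M4 of \cite{GLP} are as follows.

\begin{itemize}
\item[M1.] The space $\mathcal B$ contains the constants and is stable under multiplication by $e^{itf}$ for $|t|\le\eps_0$. Its elements are integrable for each $\mathbf P(x,\cdot)$, and the evaluations $\boldsymbol\delta_x$ are continuous.
\item[M2.] On $\mathcal B$ we have $\mathbf P=\Pi+\mathbf Q$, where $\Pi$ is a bounded projection of rank one, $\Pi\mathbf Q=\mathbf Q\Pi=0$, and $\|\mathbf Q^k\|$ decays exponentially.
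\item[M3.] The operators $\mathbf P_tg=\mathbf P(e^{itf}g)$ satisfy $\sup_k\sup_{|t|\le\eps_0}\|\mathbf P_t^k\|<\infty$.
\item[M4.] For every $x$, $\mu_\delta(x)=\sup_{k\ge1}(\E_x|f(x_k)|^p)^{1/p}<\infty$.
\end{itemize}

Put $\Lambda(x)=1+\mu_\delta(x)+\|\boldsymbol\delta_x\|_{\mathcal B'}$. By \cite[Propositions 3.1 and 3.2]{GLP}, the sequence $X_k=f(x_k)$ satisfies the bounds in C1--C3 under each $\PP_x$, with $\eps_0,\lambda_1,\lambda_2$ and $\sigma\ge0$ independent of $x$. Moreover, for some constant $\mu$, the numbers $\lambda_0$, $\tau$ and $\bar\mu(x)=\sum_{k\ge1}|\E_xf(x_k)-\mu|$ are bounded by a polynomial in $\Lambda(x)$.

\begin{theorem}
Assume M1--M4 and $\sigma>0$. For every initial state $x$, Theorems~\ref{T:main} and~\ref{T:single} and Corollary~\ref{C:prok} hold for the sums $\sum_{i\le k}(f(x_i)-\mu)$, with $\Lambda(x)$ in place of $\Lambda$ and with $C$ independent of $x$.
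\end{theorem}

\begin{proof}
The change of centering alters $\Delta_N$ by at most $\bar\mu(x)$. For thresholds above $2\bar\mu(x)$ this only affects the constants. For smaller thresholds the asserted bound exceeds $1$ if $C$ is large.
\end{proof}

The examples in Theorem~\ref{T:lower} are not homogeneous Markov chains, and we make no claim of optimality under M1--M4.

\section{Partition of the time interval and notations}\label{S:not}

From now on we assume, as we may, that $\E X_i=0$ and $\sigma=1$.

Say that $F$ has \emph{order} $k$ and \emph{size} $s$ if $F=\int\exp(i\sum_jt_jX_j)\,m(dt)$, where the complex measure $m$ has total variation at most $s$ and is carried by sequences $t$ with at most $k$ jumps and $\|t\|_\infty\le\eps_0$. Suppose that the sequences representing $F$ and $F'$ are supported in an interval of length $L$, on opposite sides of a gap of $g$ indices. Then C1 gives
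\begin{equation}\label{fourier}
|\Cov(F,F')|\le\lambda_0\,ss'e^{-\lambda_1g}(1+L)^{\lambda_2(k+k')}.
\end{equation}

\subsection{Parameters}
In Sections~\ref{S:not}--\ref{S:proof} we take $\eps<\min\{1/4,1/2-\beta\}$ and put
\[
Q=2\lceil N^{\eps/1000}\rceil,\quad R=Q^{10},\quad D=\lceil N^{2\beta}\rceil,\quad\ell=DR^6,\quad n=\lceil N/\ell\rceil.
\]
Until Section~\ref{S:together} we assume $N\ge C\Lambda^C$ with $C$ large. Then $\lambda_0$, $\tau$ and the constant of Proposition~\ref{P:max}, used with $\eps/100$ in place of $\eps$, are at most $Q$. Also
\[
R^{50}\le D,\qquad\ell\le N,\qquad n\le D^3.
\]
The last inequality is the reason for requiring $\beta\ge1/8$.

A quantity is \emph{negligible}, written $\negl$, if it is $O(e^{-cQ^2})$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. A sum of $e^{O(Q\log N)}$ uniformly negligible terms is negligible.

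\subsection{Cells}
Let $V$ have density $c_R\sinc^{2R}(v/2R)$, where $c_R\le1$. Its characteristic function vanishes outside $[-1,1]$. Its density is at most $(2R/|v|)^{2R}$, so $\|V\|_R\le CR$ and $\PP(|V|>6R)\le e^{-R}$. With independent copies $V_z$ of $V$, put for $1\le z\le n$
\[
Y_z=\ell^{-1/2}S\big(((z-1)\ell,z\ell]\big),\quad\xi_z^0=Y_z1_{\{|Y_z+V_z|\le7R\}},\quad\xi_z=\xi_z^0-\E\xi_z^0.
\]
Let $\mathcal T$ be the number of $z$ with $|Y_z+V_z|>7R$. For the other $z\in\Z$, let the $\xi_z$ be standard normal and independent of everything else. We call the indices $z$ \emph{cells}, and write $\xi(A)=\sum_{z\in A}\xi_z$ and $\langle t,\xi\rangle=\sum t_z\xi_z$. Only cells in $[-N^3,N^3]$ are used.

\subsection{Observations}\label{S:obs}
Let $M=2N^5+1$, and identify $\Z/M\Z$ with the integers in $[-N^5,N^5]$. With $\mathsf v$ the density of $R^{13}V$, put
\[
\mathsf k(y)=(1-e^{-R})\sum_{j\in\Z}\mathsf v(y+jM)+e^{-R}/M.
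\]
By Poisson summation, $\mathsf k(y)=\sum c_\theta e^{i\theta y}$ over $\theta\in2\pi\Z/M$ with $|\theta|\le R^{-13}$, and $|c_\theta|\le c_0=1/M$. Hence $\sum|c_\theta|\le1$ and $\sum_{o\in\Z/M\Z}\mathsf k(o-y)=1$.

Let $t$ take values in $\{-1,0,1\}$ and have at most $R$ jumps. An \emph{observation} of $\langle t,\xi\rangle$ is a r.v.\ in $\Z/M\Z$ which, given $\xi$, equals $o$ with probability $\mathsf k(o-\langle t,\xi\rangle)$. It \emph{involves} the cells in the support of $t$. Different observations are conditionally independent given $\xi$. We never use more than $N^4$ observations together, nor more than $R$ involving the same cell.

An observation is w.o.p.\ within $7R^{14}$ of the observed quantity. The Fourier series also shows that the conditional law of a sum of $k$ observations depends only on $k$ and on the sum of the observed quantities.

\subsection{The tree}
Define
\[
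L_0=R^{42},\qquad w_j=R^{40}+\lceil2QL_{j-1}/D\rceil,\qquad L_j=Q(L_{j-1}+w_j).
\]
A \emph{node} of level $j$ is an interval of $L_j$ cells. Nodes of level $0$ are \emph{leaves}. A node of level $j\ge1$ is \emph{internal}. It consists of $2Q$ \emph{parts}: $Q$ nodes of level $j-1$, its \emph{children}, each followed by a \emph{gap} of $w_j$ cells.

Let $J$ be the first level with $L_J\ge2D^3$. Then $J\le C$, $L_J\le4QD^3$ and $w_j\ge L_j/D$. The \emph{root} is $(-\mathsf s,L_J-\mathsf s]$, where $\mathsf s$ is uniform on the integers of $[0,L_J/2]$. It contains $[1,n]$. The shift $\mathsf s$ is kept fixed until Section~\ref{S:fill}.

We attach the following observations to the tree. For a leaf $I$, $\Ob_I$ observes $\xi(I)$. For a gap $U$, $\Ob_U$ observes the sum over $U$ without its two end cells. For an internal node $I$, $\mathsf A_I$ observes the sum over the union of its children. With $U$ running over the gaps of $I$ and $I'$ over its children, put
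\[
\Ob_I=\mathsf A_I+\sum_U\Ob_U,\qquad\omega_I=\mathsf A_I-\sum_{I'}\Ob_{I'},\qquad\mathsf b_I=1_{\{|\omega_I|>R^{16}\}}.
\]
By Lemma~\ref{L:cells}a) below, w.o.p.\ every $|\xi_z|$ is at most $R^2$. Hence w.o.p.\ each $\Ob_T$ is within $8QR^{14}$ of $\xi(T)$, and each $\mathsf b_I$ is $0$.

\section{Auxiliary results}\label{S:aux}

\subsection{Dependence between cells}

\begin{lemma}\label{L:cells}
a) We have $\|\xi_z\|_R\le CR$, and $|\,\|\xi(T)\|_2-|T|^{1/2}|\le CR$ for every interval $T$. Also $\sum_{z=1}^n|\E\xi_z^0|\le CR$, and $\PP(\mathcal T\ge r)\le(5/\sqrt R)^r$ for $r\le R$.

b) Let $t,u$ take values in $[-1,1]$ and be supported on opposite sides of $g\ge1$ consecutive cells. If they have at most $DR^3$ jumps in all, then
\[
|\Cov(e^{i\langle t,\xi\rangle},e^{i\langle u,\xi\rangle})|\le e^{-DR^4}.
\]
If both supports lie in an interval of $k\le gD$ cells, this covariance is at most $e^{-kR^4}$ in modulus, whatever the number of jumps.

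c) Two monomials in the $\xi_z$, of total degree at most $R$ and lying on opposite sides of a cell, have covariance at most $e^{-R^2}$ in modulus.
\end{lemma}

\begin{proof}
By independence, it suffices to consider the cells $1,\dots,n$. Let $q(y)=\PP(|y+V|>7R)$. The Fourier transform of $1-q$ is supported in $[-1,1]$ and bounded by $14R$. So $q(Y_z)$ has order $2$ and size $CR$. Since $\ell^{p/2}\ge NR^{3p}$, Proposition~\ref{P:max} gives
\begin{equation}\label{celltail}
n\max_z\PP(|Y_z|>Ry)\le R^{-2}y^{-p}\log^{p-1}(1+y),\qquad y\ge1.
\end{equation}
It follows that $n\max_z\E q(Y_z)\le1/R$.

Put $m_r=\sum_{|B|=r}\E\prod_{z\in B}q(Y_z)$. At most $2^rn^j$ sets $B$ of size $r$ consist of $j$ maximal runs of consecutive cells. Each of them contains at least $\max\{j,r/2\}$ pairwise non-adjacent cells. For $r\le DR^5$, the expectation of the product over these cells factorizes up to $e^{-\lambda_1\ell/2}$, by \eqref{fourier}. Hence
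\begin{equation}\label{mr}
m_r\le r2^rR^{-r/2}+n^re^{-\lambda_1\ell/2}\le(5/\sqrt R)^r.
\end{equation}

a) The first bound follows from $|\xi_z^0|\le7R+|V_z|$. Since $m_r=\E\binom{\mathcal T}r$, we get the bound on $\mathcal T$, and every fixed moment of $\mathcal T$ is bounded. By \eqref{celltail}, $\|\max_z|Y_z|\|_{p'}\le CR$ for $p'=1+p/2$. H\"older's inequality then shows that $\sum_z|Y_z-\xi^0_z|\le\mathcal T\max_z|Y_z|$ has $L^2$ norm at most $CR$. With C3, this proves the other two bounds.

b) We have $\E(e^{it_z\xi_z^0}\mid X)=e^{it_zY_z}(1+a_z)$, where $a_z=q(Y_z)(e^{-it_zY_z}-1)$. Each such factor has order $2$ and size $CR$. The second assertion follows from \eqref{fourier}, because the gap has $g\ell\ge kR^6$ indices.

For the first assertion put $r=DR^4$ and $a_B=\prod_{z\in B}a_z$. Use the identity
\[
\prod_z(1+a_z)=\sum_{|B|<r}a_B+\sum_{|B|=r}a_B\prod_{z>\max B}(1+a_z)
\]
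on each side of the gap. As $|1+a_z|\le1$ and $|a_z|\le2q(Y_z)$, dropping the last sums changes the covariance by at most $C4^r(m_r+m_{2r})\le e^{-r}/2$. What remains is a sum of at most $N^{2r}$ covariances of variables of order $Cr$ and size $(CR)^r$. Since $\ell=rR^2$, \eqref{fourier} bounds this sum by $e^{-r}/2$.

c) For $1\le k\le R$, $\E((\xi_z^0)^k\mid X)=Y_z^k(1-q(Y_z))$. The function $y^k(1-q(y))$ has $L^1$ norm at most $(CR)^{k+1}$ and spectrum in $[-1,1]$. So this variable has order $2$ and size $(CR)^{k+1}$, and \eqref{fourier} applies.
\end{proof}

\subsection{Functions of few observations}
Call a r.v.\ \emph{simple} if it is a linear combination of functions each of which depends on at most $DR$ observations.

\begin{lemma}\label{L:simple}
a) If $P$ is simple, then $\E(P\mid\xi)=\sum_tc_te^{i\langle t,\xi\rangle}$ with $\sum|c_t|\le e^{2DR^2}\|P\|_2$. Each $t$ has at most $DR^2$ jumps, satisfies $\|t\|_\infty\le R^{-12}$, and is supported on the cells involved in $P$.

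b) Split a collection of observations into families. Suppose that at most $R$ cells, involved in none of the observations, cut $\Z$ into intervals each of which is involved in at most one family. Let $\widetilde\PP$ be the law under which the families are independent and keep their laws. Then, for simple $P$ and $P'$,
\[
|\E PP'-\widetilde\E PP'|\le\negl\cdot\|P\|\,\|P'\|,
\]
where each norm may be taken in $L^2(\PP)$ or in $L^2(\widetilde\PP)$.

c) Given disjoint nodes, consider for each of them the family of observations attached inside it. The joint law of these families has density between $1/2$ and $2$ with respect to the product of their laws.
\end{lemma}

\begin{proof}
a) The law of the observations is a mixture of product measures whose one-dimensional atoms are at least $e^{-R}/M$. Choose one of them for which the $L^2$ norm of $P$ is at most $\|P\|_2$. The Hoeffding decomposition for this measure gives $P=\sum_{|B|\le DR}P_B$, where $P_B$ depends on the observations in $B$. By orthogonality,
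\begin{equation}\label{hoeff}
\|P_B\|_\infty\le(Me^R)^{DR/2}\|P\|_2.
\end{equation}
Now expand each $\E(P_B\mid\xi)$ using the Fourier series of $\mathsf k$.

b) The bound \eqref{hoeff} also holds for $\widetilde\PP$. Expand each product $P_BP'_{B'}$ as in a). By Lemma~\ref{L:cells}b), the expectation of each exponential, under either law, is within $2Re^{-DR^4}$ of the same product over the intervals. The coefficients have total modulus at most $e^{4DR^2}\|P\|\,\|P'\|$.

c) First take the children of a node of level $j$. They carry at most $L_j$ observations. Since $w_j\ge L_j/D$, Lemma~\ref{L:cells}b) shows that the probability of any list of values factorizes over the children up to $Qe^{-L_jR^4}$. The product is at least $(Me^R)^{-L_j}$, so the ratio is $1+O(e^{-R})$. Apply this to all ancestors of the given nodes, starting from the root.
\end{proof}

\subsection{A local limit theorem}
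An \emph{$L$-set} is an interval of $L$ cells from which at most $Q^2$ cells have been removed.

\begin{lemma}\label{L:low}
Let $A$ be an $L$-set with $L\ge R^{24}$. There is an entire function $\Psi$ such that
\[
\Psi(\theta)=e^{-L\theta^2/2}\big(1+O(R^{11}/\sqrt L)\big)\qquad\text{for complex }|\theta|\le Q^4/\sqrt L,
\]
and $\E e^{i\theta\xi(A)}=\Psi(\theta)+\negl$ for real $|\theta|\le Q^3/\sqrt L$. For each fixed $c>0$ we have $|\xi(A)|\le cQ\sqrt L$ w.o.p.
\end{lemma}

\begin{proof}
Let $K=Q^8$. For $k\le K$, write the cumulant $\Gamma_k$ of $\xi(A)$ as a sum of joint cumulants of $k$ cells. At most $Lk^k$ tuples form an interval, and each contributes at most $k^k(CR)^k$. For any other tuple, the joint cumulant would vanish if the moments factorized across a missing cell. By Lemma~\ref{L:cells}c), it is therefore at most $k^{k+1}(CR)^ke^{-R^2}$. Thus $|\Gamma_k|\le L(CR^3)^k$. Also $\Gamma_2=L+O(Q^2R\sqrt L)$. So
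\[
\Psi(\theta)=\exp\sum_{k=2}^K\Gamma_k(i\theta)^k/k!
\]
has the first property.

Up to order $K$, the Taylor coefficients of $\Psi$ are those of the characteristic function. Cauchy's estimate on the circle of radius $\sqrt{k/L}$ gives
\[
\E\,\xi(A)^k/k!\le Ce^{k/2}(L/k)^{k/2}\qquad\text{for even }k\le K.
\]
For $|\theta|\le Q^3/\sqrt L$, both Taylor remainders of order $K$ are thus at most $Ce^{K/2}Q^{-K}$. The last assertion is Markov's inequality, with $k$ a small multiple of $Q^2$.
\end{proof}

\begin{lemma}\label{L:high}
Let $t$ have at most $R$ jumps and satisfy $\|t\|_\infty\le R^{-12}$. Suppose that $t=\theta$ on an interval $T$ with $|T|\ge Q^3/\theta^2$. If $P$ is simple and involves no cell of $T$, then $|\E Pe^{i\langle t,\xi\rangle}|\le\negl\cdot\|P\|_2$.
\end{lemma}

\begin{proof}
Let $k=Q^2$. Inside $T$, place consecutively a cell $z_0$, an interval $T_1$, a cell $z_1$, and so on up to $T_k$ and $z_k$, with $|T_j|=\lceil4/\theta^2\rceil$. By Lemma~\ref{L:low}, $|\E e^{i\theta\xi(T_j)}|\le1/2$.

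Write $e^{i\theta\xi_{z_j}}=1+\gamma_j$ and expand the product over $j$. In the term containing $\prod_{j\in B}\gamma_j$, at least $k-2|B|$ of the intervals $T_j$ have frequency zero on both neighboring cells. By Lemmas~\ref{L:cells}b) and~\ref{L:simple}a), their factors can be replaced by their expectations, with an error of at most $e^{-DR^3}\|P\|_2$. By H\"older's inequality, $\|\prod_{j\in B}\gamma_j\|_2\le(CR|\theta|)^{|B|}$. The Cauchy--Schwarz inequality and summation over $B$ now give the bound
\[
\big(2^{-k}(1+4CR|\theta|)^{k+1}+2^{k+1}e^{-DR^3}\big)\|P\|_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:llt}
Let $A$ be an $L$-set with $L\ge R^{40}$.

a) There is a r.v.\ with law $N(0,L)$ which is w.o.p.\ within $CR^{15}$ of $\xi(A)$.

b) There is a constant $c_*>0$ such that the law $\mathsf p$ of an observation of $\xi(A)$ satisfies $1/2\le\mathsf p(o+o')/\mathsf p(o)\le2$ whenever $|o|\le c_*Q\sqrt L$ and $|o'|\le R^{16}$.
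\end{lemma}

\begin{proof}
Let $B=Q^3/\sqrt L$ and $f_0(y)=(2\pi)^{-1}\int_{-B}^Be^{-i\theta y}\Psi(\theta)\,d\theta$. The set $A$ contains an interval of length at least $L/(2Q^2)$. By Fourier inversion and the last two lemmas, the density $f$ of $\xi(A)+R^{13}V$ equals $f_0*\mathsf v+\negl$ uniformly.

For $|y|\le2Q\sqrt L$, move the segment of integration to $\operatorname{Im}\theta=-y/L$. The vertical sides contribute $O(e^{-LB^2/2})$, so $f_0(y)=\varphi_L(y)(1+O(R^{11}/\sqrt L))+\negl$. Since $|f_0|\le1$ and $|R^{13}V|\le6R^{14}$ w.o.p., we obtain
\[
f(y)=\varphi_L(y)\big(1+O(R^{15}/\sqrt L)\big)+\negl,\qquad|y|\le Q\sqrt L.
\]
The mass outside this range is negligible, and a) follows from Lemma~\ref{L:quant}. For b), note that $\mathsf p(o)=f(o)+\negl$. If $c_*$ is small, the negligible terms are $o(\varphi_L)$ on the range considered.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

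\subsection{Closing nodes at random}
Let $E$ be a set of internal nodes, which we call \emph{closed}. Denote by $U_I$ the last gap of $I$. The \emph{data} of a node are defined recursively. If $I$ is a leaf or is closed, then $Z_I^E=\Ob_I$. Otherwise
\[
Z_I^E=\big(\Ob_I,\ \mathsf b_I,\ (\Ob_U)_{U\ne U_I},\ (Z_{I'}^E)_{I'}\big).
\]
A \emph{forest} $\F$ is a family of at most $QJ$ disjoint nodes, and $Z_\F^E=(Z_I^E)_{I\in\F}$. An internal node $K\subset I\in\F$ is \emph{open} if no node between $K$ and $I$, both included, is closed.

Let $\V_d$ be the linear span of the functions of $Z^{E'}_\F$, over all $E'\supset E$ which leave at most $d$ nodes open. For $d\le D$ each such function depends on at most $(D+QJ)(Q+1)^2\le DR/2$ observations. So the elements of $\V_d$ are simple. For a real function $f$ of $Z_\F^E$ put
\[
\mathcal N(f)=\sum_{d=0}^{D-1}\inf_{P\in\V_d}\|f-P\|_2^2,\qquad
\mathcal E(f)=\sum_{K\text{ open}}\big\|f-\E\big(f\mid Z_\F^{E\cup\{K\}}\big)\big\|_2^2.
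\]

Call an internal node \emph{small} if its length is at most $D^2R$. The number of the other internal nodes is at most $JL_J/(D^2R)\le4JQD/R$. Give the small nodes independent exponential clocks of rate $R/D$, and let $E_u$ be the set of nodes whose clock has rung by time $u$.

\begin{proposition}\label{P:key}
Let $0\le j<J$, and let $\F$ be a forest of nodes of level at most $j$.

$(A_j)$ For $u\ge j$ there is a function $\varsigma$ of $E_u$, with negligible mean, such that every function $f$ of $Z_\F^{E_u}$ satisfies
\[
\mathcal N(f)\le C\mathcal E(f)+\varsigma\|f\|_\infty^2.
\]

$(B_j)$ Let $h$ be a real r.v., independent of the clocks, with $|h|\le1$. Suppose that $|\E hP|\le\negl\cdot\|P\|_2$ for all $P$ in the space $\V_D$ defined with $E=\emptyset$. Then $\E|\E(h\mid E_u,Z_\F^{E_u})|^2$ is negligible for $u\ge j+1$.
\end{proposition}

\begin{proof}
We use induction on $j$. Constants may deteriorate at each step, which is harmless since $J\le C$. Statement $(A_0)$ is trivial. Below, $\varsigma$ denotes varying functions of $E_u$ with negligible mean.

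\emph{Step 1: from single nodes to forests.} Suppose that $(A_j)$ holds for each node of $\F$, and first give $Z^E_\F$ the product law. For each node, decompose $L^2$ into the successive orthogonal differences of its spaces $\V_d$. This gives an orthogonal decomposition $f=\sum_{\mathbf d}f_{\mathbf d}$, with $\mathbf d=(d_I)_{I\in\F}$, and
\[
\mathcal N(f)=\sum_{\mathbf d}\min\Big\{\sum_Id_I,D\Big\}\|f_{\mathbf d}\|_2^2\le\sum_I\sum_{\mathbf d}\min\{d_I,D\}\|f_{\mathbf d}\|_2^2.
\]
The term indexed by $I$ is the functional $\mathcal N$ of the node $I$, averaged over the data of the other nodes. So $(A_j)$ holds for the product law. Both $\mathcal N$ and $\mathcal E$ are sums of squared distances to fixed subspaces. By Lemma~\ref{L:simple}c), they change by at most a factor $2$ on passing to the true law.

\emph{Step 2: $(A_j)$ implies $(B_j)$.} For fixed $E=E_u$ let $f=\E(h\mid Z_\F^E)$. Let $\phi(u)$ be the average of $\|f\|_2^2$ over $E_u$. The projection of $f$ on $\V_D$ has negligible norm, so $\mathcal N(f)\ge D\|f\|_2^2-\negl$.

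The nodes which are not small contribute at most $(4JQD/R)\|f\|_2^2$ to $\mathcal E(f)$. Thus, for $u\ge j$, the small open nodes contribute at least $cD\|f\|_2^2-\varsigma$. Closing an open node lowers $\|f\|_2^2$ by exactly its term in $\mathcal E(f)$. Therefore
\[
\phi'(u)\le-cR\,\phi(u)+\negl,\qquad u\ge j.
\]
As $\phi\le1$ and $\phi$ is nonincreasing, $(B_j)$ follows.

\emph{Step 3: decoupling the gaps.} Assume $(A_j)$ and $(B_j)$. Let $u\ge j+1$, and let $I$ be a node of level $j+1$. We may assume that $I$ is not closed. Write $Z$ for the data of the forest of its children, and $\mathbf O$ for the vector of the observations $\Ob_U$ of its gaps. Let $\widetilde\PP$ be the law under which these $\Ob_U$ are independent of each other, of $\mathsf A_I$, and of the observations inside the children.

Lemma~\ref{L:simple}b) applies, with the end cells of the gaps as cutting cells. It shows that
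\[
h=1_{\{\mathsf A_I=a\}}\big(1_{\{\mathbf O=\mathbf o\}}-\widetilde\PP(\mathbf O=\mathbf o)\big)
\]
satisfies the hypothesis of $(B_j)$. Sum over the $M^{Q+1}$ pairs $(a,\mathbf o)$. We find that the laws of $(Z,\mathsf A_I,\mathbf O)$ under $\PP$ and $\widetilde\PP$ are at total variation distance at most $\varsigma$.

\emph{Step 4: comparison with a product law.} Let $\mathsf p$ be the law of $\Ob_{U_I}$. The variable
\[
\widehat\Ob=\Ob_{U_I}+\omega_I=\Ob_I-\sum_{I'}\Ob_{I'}-\sum_{U\ne U_I}\Ob_U
\]
is a function of $Z_I^E$, and it can replace $\Ob_I$ as a coordinate. Let $\rho$ be the law of the data under which $\mathsf b_I=0$ and the remaining coordinates $Z_{I'}^E$, $\Ob_U$, $\widehat\Ob$ are independent. Here $\widehat\Ob$ has law $\mathsf p$ and the others have their true laws.

The event $\mathcal G=\{\mathsf b_I=0,\ |\widehat\Ob|\le c_*Q\sqrt{w_{j+1}}\}$ holds w.o.p.\ under $\widetilde\PP$ and under $\rho$. Under $\widetilde\PP$, the variable $\Ob_{U_I}$ is independent of $(Z,\omega_I)$ and of the other $\Ob_U$. So Lemmas~\ref{L:llt}b) and~\ref{L:simple}c) give, on $\mathcal G$,
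\[
\tfrac14\,\PP(\mathsf b_I=0\mid Z)\le\frac{d\widetilde\PP}{d\rho}\le4.
\]
Together with Step 3, this shows that every function $F\ge0$ of $Z_I^E$ satisfies
\begin{equation}\label{compare}
\widetilde\E(1_{\mathcal G}F)\le4\rho(F),\qquad\rho(F)\le4\E F+\varsigma\|F\|_\infty.
\end{equation}

\emph{Step 5: proof of $(A_{j+1})$ for the node $I$.} Let $f$ be a function of $Z_I^E$, with $\|f\|_\infty\le1$ by homogeneity. For $d<D$ consider the span of the products of a function of $(\widehat\Ob,(\Ob_U)_{U\ne U_I})$ and an element of the space $\V_d$ of the children. Let $P_d'$ be the projection of $f$ on this span in $L^2(\rho)$. Then $P_d=1_{\mathcal G}P'_d$ belongs to the space $\V_{d+1}$ of $I$. By \eqref{compare},
\[
\widetilde\E P_d^2\le4,\qquad\widetilde\E(f-P_d)^2\le4\rho\big((f-P_d')^2\big)+\negl.
\]

We may replace $\widetilde\E$ by $\E$ in the second inequality at the cost of a term $\varsigma$. To see this, expand the square. The term $P_d^2$ is handled by Lemma~\ref{L:simple}b), and the term $f^2$ by Step 3. For $fP_d$, the Cauchy--Schwarz inequality gives
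\[
|\E fP_d-\widetilde\E fP_d|\le C\sqrt\varsigma\,\big(\E P_d^2+\widetilde\E P_d^2\big)^{1/2},
\]
and $\sqrt\varsigma$ again has negligible mean.

Apply Step 1 to the children under $\rho$, with the other coordinates fixed. This gives
\[
\sum_{d<D}\rho\big((f-P_d')^2\big)\le C\sum_{K\text{ open},\,K\ne I}\ \inf_{F}\rho\Big(\big(f-F(Z_I^{E\cup\{K\}})\big)^2\Big)+\varsigma.
\]
Take for $F$ the true conditional expectation of $f$, and use the second inequality in \eqref{compare}. The right side is then at most $C\mathcal E(f)+\varsigma$. Finally, the term $d=0$ of $\mathcal N(f)$ is the term $K=I$ of $\mathcal E(f)$. This proves $(A_{j+1})$ for $I$, and Step 1 completes the induction.
\end{proof}

\subsection{Coupling with independent normal r.v.'s}
From now on $E=E_J$, and openness refers to the whole tree. The root is not small, so it is open.

\begin{proposition}\label{P:kmt}
With probability at least $1/2$, the set $E$ has the following property. There is a standard normal vector $g$, indexed by the cells of the root, such that w.o.p.\ the partial sums of $\xi-g$ are at most $R^{18}$ in modulus at the endpoints of all parts of open nodes.
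\end{proposition}

\begin{proof}
A \emph{split} of an internal node $I$ is a pair $(T',T'')$, where $T'$ is a part of $I$ other than the last, and $T''$ is the union of the parts to its right. Put $T=T'\cup T''$. Let $L',L'',L$ be the three lengths, all at least $R^{40}$, and define
\[
\zeta=\xi(T')-\frac{L'}L\xi(T),\qquad v=\frac{L'L''}L.
\]
First reveal $\Ob$ for the root. Then visit the open nodes level by level from the top, and the splits of each node from left to right, revealing $\Ob_{T'}$ at each split. The \emph{past} of a split is the list of variables revealed before it. Steps 1--4 prove the following claim.

\smallskip
\emph{For each split of an open node, there is a r.v.\ $G$ with law $N(0,v)$, independent of the past, such that $|G-\zeta|\le CR^{16}$ w.o.p.}
\smallskip

\emph{Step 1: the structure of the past.} Let $\F$ be the forest of those children of $I$ and of its ancestors which are disjoint from $T$. Let $\Sigma$ be the set of end cells of the gaps of $I$.

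For a node $K\supset I$, subtract from $\Ob_K$ the already revealed $\Ob_U$ of its gaps. The result is a sum of at least two observations, which enter the past in no other way. The observed quantities add up to $\xi(T)+\langle t_K,\xi\rangle$, where $t_K$ vanishes on $T\setminus\Sigma$. By Section~\ref{S:obs}, we may replace this sum by an observation $o_K$ of $\xi(T)$, plus observations of $\langle t_K,\xi\rangle$ and of $0$. This does not change the joint law of $\xi$ and the past.

Let $\mathsf a$ be the list of these last observations and of the revealed $\Ob_U$ of the nodes $K\supset I$. It has at most $2QJ$ entries. The past is a function of
\[
\Y=(Z_\F^E,\mathsf a)\qquad\text{and}\qquad\mathbf o=(o_K)_{K\supset I},
\]
and $\Y$ involves no cell of $T\setminus\Sigma$.

In Steps 2 and 3 we apply $(B_{J-1})$ to functions $h=h_01_{\{\mathsf a=a\}}$. Over all splits of all nodes there are $e^{O(Q\log N)}$ such functions, and they do not depend on $E$. By Markov's inequality, with probability at least $1/2$ the set $E$ makes all the corresponding $\E|\E(h_0\mid\Y)|$ negligible. Fix such an $E$.

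\emph{Step 2: an unconditional approximation.} Remove from $T'$ and $T''$ the cells of $\Sigma$, and then the end cells of each remaining interval. This leaves an $L'$-set and an $L''$-set. Let $\tilde x',\tilde x''$ be new observations of the sums over these sets. By Lemma~\ref{L:simple}b), we may take
\[
h_0=1_{\{\tilde x'=y',\,\tilde x''=y''\}}-\PP(\tilde x'=y')\,\PP(\tilde x''=y'').
\]
So $\Y,\tilde x',\tilde x''$ are independent up to a negligible error in total variation. Put $x=(\xi(T'),\xi(T''))$. By Lemma~\ref{L:llt}a), there is a vector $G^*=(G',G'')$ with law $N(0,L')\otimes N(0,L'')$, independent of $\Y$, such that $|x-G^*|\le CR^{15}$ w.o.p.

\emph{Step 3: a conditional local limit theorem.} Let $o'$ be a new observation of $\xi(T')$. Given $\xi$, the probability of fixed values of $(o',\mathbf o)$ is $F(x)$, where
\[
F(x',x'')=\mathsf k(o'-x')\prod_K\mathsf k(o_K-x'-x'').
\]
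This is a nonnegative trigonometric polynomial. Its frequencies are at most $R^{-12}$, and its coefficients have total modulus at most $1$.

Consider the kernel
\[
\chi_B(y)=\frac{\sin2By}{\pi y}\,\sinc^{Q^2}(By/Q^2).
\]
Its Fourier transform takes values in $[0,1]$, equals $1$ on $[-B,B]$, and vanishes outside $[-3B,3B]$. We have $|\chi_B|\le B$ and $|\chi_B'|\le3B^2$, and the integral of $|\chi_B|$ over $|y|>3Q^2/B$ is negligible. Put
\[
B'=Q^3/\sqrt{L'},\qquad B''=Q^3/\sqrt{L''},\qquad\bar F=F*(\chi_{B'}\otimes\chi_{B''}).
\]

Every frequency $(\theta',\theta'')$ of $F-\bar F$ has $|\theta'|\ge B'$ or $|\theta''|\ge B''$. Hence $\E(F-\bar F)(G^*)$ is negligible. Moreover, $T'\setminus\Sigma$ contains an interval of length at least $L'/Q^2$, and similarly for $T''$. So Lemma~\ref{L:high} allows us to take $h_0=(F-\bar F)(x)$. Thus $\E((F-\bar F)(x)\mid\Y)$ is negligible in $L^1$.

Let $\mathcal R$ be the rectangle $|y'|\le4Q^2/B'$, $|y''|\le4Q^2/B''$. When $|x-G^*|\le CR^{15}$, the bounds on $\chi_B$ give
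\[
|\bar F(x)-\bar F(G^*)|\le CR^{15}\max\{B',B''\}\,B'B''\int_{\mathcal R}F(G^*+y)\,dy+\negl.
\]
A shift $y\in\mathcal R$ amounts to at most $4/Q$ standard deviations in each coordinate. Within $2Q$ standard deviations of the origin, it changes the Gaussian density by a bounded factor. Hence $\E F(G^*+y)\le C\,\E F(G^*)+\negl$. Since $G^*$ is independent of $\Y$ and $|\bar F|\le1$, we conclude that
\begin{equation}\label{cllt}
|\E(F(x)\mid\Y)-\E F(G^*)|\le\eta\,\E F(G^*)+\text{error},\qquad\eta=\frac{R^{16}}{\sqrt{\min\{L',L''\}}},
\end{equation}
where the error is negligible in $L^1$.

\emph{Step 4: proof of the claim.} Consider the model in which $o'$ and $\mathbf o$ observe $G'$ and $G'+G''$, independently of $\Y$. In this model, $\zeta^*=G'-(L'/L)(G'+G'')$ has law $N(0,v)$ and is independent of $(\Y,\mathbf o)$.

Sum \eqref{cllt} over the values of $(o',\mathbf o)$. Up to a negligible error in total variation, the true law of $(\Y,\mathbf o,o')$ has density in $[1-\eta,1+\eta]$ with respect to its law in the model. On the true space, draw $\zeta^*$ from its conditional law in the model given $(\mathbf o,o')$. Lemma~\ref{L:quant} provides $G$, independent of $(\Y,\mathbf o)$, with $|G-\zeta^*|\le C\eta\sqrt v\le CR^{16}$ w.o.p. Both $\zeta$ and $\zeta^*$ are w.o.p.\ within $14R^{14}$ of $o'-(L'/L)o_I$. The claim follows.

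\emph{Step 5: assembling the Gaussian vector.} The past and $\Ob_{T'}$ determine $\zeta$ up to $CR^{15}$ w.o.p. Redraw $G$, with fresh randomness, from its conditional law given the past and $\Ob_{T'}$. The claim remains true. Now the earlier variables $G$ are functions of the past and of independent randomness, so all the $G$'s are independent. In the same way, Lemma~\ref{L:llt}a) gives an $N(0,L_J)$ variable close to the sum over the root, drawn from the first revealed variable.

The sum over the root and the various $\zeta$ are orthogonal linear forms. Their squared norms are $L_J$ and the corresponding $v$. So our normal variables are the values of these forms at a standard normal vector $g$. The partial sum at a splitting point is $\zeta$ plus a convex combination of the partial sums at the ends of $T$. Errors therefore add along at most $2QJ$ splits, and their total is at most $R^{18}$.
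\end{proof}

\subsection{Filling the holes}\label{S:fill}
We now regard $\xi$ as a vector indexed by $(-L_J,L_J]$. Let $\|x\|_*$ be the largest modulus of a partial sum of $x$. Let $\gamma$ be the standard Gaussian measure, and let $\Ent(\nu)$ be the relative entropy of $\nu$ with respect to $\gamma$. The same notation is used on subspaces. Write $\nu\sim_b\nu'$ if the two laws can be coupled so that they are w.o.p.\ within $b$ in $\|\cdot\|_*$.

A \emph{hole} is a gap or a closed child of an open node. The holes are disjoint, and they are random through $\mathsf s$ and $E$. Let $p_H$ be the probability that the interval $H$ is a hole.

A given cell lies in a gap of length $w_j$ with probability at most $2w_j/L_{j-1}$. It lies in a closed node of a given level with probability at most $JR/D$, and such a node has length at most $D^2R$. Since $R^{42}\le L_{j-1}<2D^3$, every cell $z$ satisfies
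\begin{equation}\label{holes}
\sum_{H\ni z}p_H\le R^{-1},\qquad\sum_{H\ni z}p_H\sqrt{|H|}\le R^{21}.
\end{equation}

Let $\Pi$ be the orthogonal projection which averages a vector over each hole. It interpolates partial sums linearly, so it is a contraction for $\|\cdot\|_*$. Let $\nu_\xi$ be the law of $\xi$, and put $a=R^{45}$. By Proposition~\ref{P:kmt},
\begin{equation}\label{good}
\Pi\nu_\xi\sim_a\Pi\gamma\qquad\text{with probability at least }1/2\text{ over }(\mathsf s,E).
\end{equation}
Indeed, partial sums vary w.o.p.\ by at most $R^{44}$ inside a leaf, and outside the root we can take $g=\xi$.

\begin{proposition}\label{P:fill}
There is a standard normal vector $g$ with $\PP(\|\xi-g\|_*>R^{46})\le2N^{-p}$.
\end{proposition}

\begin{proof}
Let $\mathcal K(b)$ be the set of $x$ such that $|x(T)|\le Q\sqrt{|T|}+b$ for all intervals $T$. By Lemmas~\ref{L:cells}a) and~\ref{L:low}, $\xi\in\mathcal K(a)$ w.o.p. Call a law $\nu$ \emph{$b$-admissible} if $\nu\sim_b\nu_\xi$ and $\nu$ is carried by $\mathcal K(3b)$.

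Condition $\xi$ on $\mathcal K(a)$, and add independent noise, uniform on $[0,1/(2L_J)]$, to each coordinate. This gives an $a$-admissible law with entropy at most $N^C$. We shall show:

\smallskip
\emph{If $b\ge a$ and $\nu$ is $b$-admissible with finite entropy $h$, then some $5b$-admissible law has entropy at most $h/Q+\negl$.}
\smallskip

A bounded number of such steps brings the entropy below $N^{-2p}$, with $b\le R^{46}$. Pinsker's inequality then proves the proposition.

Let $W_\infty$ be the $L^\infty$ transport distance for $\|\cdot\|_*$. Let $\nu_1$ minimize
\[
\Ent(\,\cdot\,)+(h/b)\,W_\infty(\,\cdot\,,\nu).
\]
A minimizer exists, since both terms are weakly lower semicontinuous and $\Ent$ has compact sublevel sets. Comparison with $\nu$ gives $W_\infty(\nu_1,\nu)\le b$. Hence $\nu_1\sim_{2b}\nu_\xi$, and $\nu_1$ is carried by $\mathcal K(5b)$.

Let $\mathbf v$ be a compactly supported $C^1$ vector field. Compare $\nu_1$ with its image under $x\mapsto x+s\mathbf v(x)$, and let $s\downarrow0$. The change of variables formula gives
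\begin{equation}\label{variation}
\int(\operatorname{div}\mathbf v-x\cdot\mathbf v)\,d\nu_1\le\frac hb\,\sup_x\|\mathbf v(x)\|_*.
\end{equation}

Bisect each possible hole $H$ repeatedly, into parts whose lengths differ by at most one. For each interval $T$ that is bisected, let $\mathbf e_T$ be a unit vector supported on $T$, constant on both halves, with sum zero. These vectors form an orthonormal basis of the vectors on $H$ with sum zero. The partial sums of $\mathbf e_T$ vanish outside $T$ and are at most $\sqrt{|T|}$. On $\mathcal K(5b)$ we have $|x\cdot\mathbf e_T|\le C(Q+b/\sqrt{|T|})$.

Take $\mathbf v=\sum_Hp_H\sum_T\psi_T\mathbf e_T$, where $|\psi_T|\le C(Q+b/\sqrt{|T|})$. The intervals $T\subset H$ containing a given cell have geometrically decreasing lengths. So \eqref{holes} gives
\[
\sup_x\|\mathbf v(x)\|_*\le C\big(QR^{21}+bR^{-1}\log N\big)\le b/(4Q).
\]
Optimize over the $\psi_T$ in \eqref{variation} and apply Lemma~\ref{L:ent}. In its notation, we obtain
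\[
\sum_Hp_H\sum_T\Ent_{\mathbf e_T}(\nu_1)\le h/(4Q).
\]
By \eqref{tensor}, the mean of $\Ent(\nu_1)-\Ent(\Pi\nu_1)$ over $(\mathsf s,E)$ is at most $h/(4Q)$. We can therefore choose $(\mathsf s,E)$ such that $\Pi\nu_\xi\sim_a\Pi\gamma$, by \eqref{good}, and
\[
\Ent(\nu_1)-\Ent(\Pi\nu_1)\le h/(2Q).
\]

Let $x$ have law $\nu_1$. Write $y=\Pi x$ and $y^\perp=x-y$. Since $\Pi\nu_1\sim_{3b}\Pi\gamma$, there is $y'$ with law $\Pi\gamma$ which is w.o.p.\ within $3b$ of $y$. Take it conditionally independent of $y^\perp$ given $y$, and let $\nu_2$ be the law of $y'+y^\perp$.

The entropy of $\nu_2$ is the mean entropy of the conditional law of $y^\perp$ given $y'$. By convexity, this is at most the mean entropy of its conditional law given $y$, which is $\Ent(\nu_1)-\Ent(\Pi\nu_1)$. Thus $\Ent(\nu_2)\le h/(2Q)$.

Finally, $\nu_2\sim_{5b}\nu_\xi$, so $\nu_2$ gives negligible mass $m$ to the complement of $\mathcal K(15b)$. Conditioning on $\mathcal K(15b)$ produces a $5b$-admissible law. Its entropy is at most $(\Ent(\nu_2)+h_2(m))/(1-m)\le h/Q+\negl$, where $h_2$ is the binary entropy.
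\end{proof}

\subsection{Putting together the bounds}\label{S:together}
If $x\ge N$, then \eqref{main} holds for any construction, by Proposition~\ref{P:max} applied to $X$ and to $W$. If $x\le N\le C\Lambda^C$, it is trivial. In the remaining case, take $g$ from Proposition~\ref{P:fill}. Choose independent standard normal $W_i$ whose sum over the $z$-th cell is $\sqrt\ell\,g_z$, for $1\le z\le n$.

Let $\operatorname{Osc}(X)$ be the largest $|S(I)|$ over intervals $I$ contained in one of these cells, and define $\operatorname{Osc}(W)$ similarly. By Lemma~\ref{L:cells}a), outside an event of probability $3N^{-p}$ we have $\mathcal T\le C$ and
\[
\Delta_N\le\sqrt\ell\,(2R^{46}+CR)+C\operatorname{Osc}(X)+\operatorname{Osc}(W).
\]
The first term is at most $N^{\beta+\eps}/2\le x/2$. Proposition~\ref{P:max}, summed over the $n\le2N/\ell$ cells, bounds the probability that the other two terms exceed $x/2$ by the right side of \eqref{main}. Since $N^{-p}\le x^{-p}$, Theorem~\ref{T:main} is proved. \qed

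\section{Proofs of Theorems \ref{T:lower} and \ref{T:single}}\label{S:other}

\subsection{Proof of Theorem \ref{T:lower}a)}
For large $k$, define $x_k$ by $x_k^{p+1}=(k2^k)^{3/2}k^{p-1}$. Put $a_k=x_k/k$ and $q_k=a_k^{-p}$. Then $2^kq_k=x_k/\sqrt{k2^k}\to0$ and $k^2a_k^{2-p}\to0$.

The sequence consists of independent blocks indexed by $k\ge k_0$. Block $k$ consists of $2^k$ independent clusters of length $k$. In each cluster let
\[
X_i=(1-ka_k^{2-p})^{1/2}Z_i+a_k\eta.
\]
Here the $Z_i$ are independent standard normal, and the independent variable $\eta$ is common to the cluster. It equals $\pm1$ with probability $q_k/2$ each, and $0$ otherwise.

Condition C2 holds because $a_k^pq_k=1$. The sum over a whole cluster has variance $k$. The sum over $j$ of its indices has variance within $1$ of $j$. This gives C3. The covariance in C1 vanishes unless the gap lies inside a cluster. In that case $g<k$, and the covariance is at most $4q_k\le4\cdot2^{-g}$ in modulus.

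With probability at least $c2^kq_k$, some cluster sum in block $k$ exceeds $x_k/2$ in modulus. The probability that some corresponding sum of the $W_i$ exceeds $x_k/4$ is at most $2^{k+1}e^{-x_k^2/(32k)}$. Let $k$ be the last block contained in $[1,N]$, so that $N\asymp k2^k$. Every construction then satisfies $\PP(\Delta_N\ge x_k/8)\ge cx_k/\sqrt N$. Hence $\pi_N\ge cx_k/\sqrt N$, which is the asserted bound. \qed

\subsection{Proof of Theorem \ref{T:lower}b)}
We tilt the Gaussian law by an oscillating function of the area under the path. Let $w$ be a large integer, and put
\[
m=w^4,\qquad\theta^2=10w^{-1}\log w,\qquad t_j=\theta(1+j/m)\quad(1\le j\le m).
\]
Split $[1,m]$ into $w^3$ intervals $U$ of length $w$. Write $t_U$ for the restriction of $t$ to $U$, and $|\cdot|$ for the Euclidean norm. On $\mathbb R^m$ define
\[
\chi(x)=\prod_U\big(e^{i\langle t_U,x\rangle}-e^{-|t_U|^2/2}\big),\qquad d\nu=\big(1+\tfrac12\operatorname{Re}\chi\big)\,d\gamma.
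\]
Since $e^{-|t_U|^2/2}\le w^{-5}$, we have $|\chi-e^{i\langle t,x\rangle}|\le2w^{-2}$. So the density is positive. Each factor of $\chi$ has Gaussian mean zero. Hence $\nu$ is a probability measure, and the coordinates outside any single $U$ are independent standard normal. In particular the coordinates are pairwise independent standard normal.

\emph{Condition C1.} We have
\[
\int\chi e^{i\langle u,x\rangle}d\gamma=\prod_U\big(e^{-|t_U+u_U|^2/2}-e^{-(|t_U|^2+|u_U|^2)/2}\big).
\]
So the characteristic function of $\nu$ is $e^{-|u|^2/2}+r(u)$, where
\[
|r(u)|\le\max_\pm e^{-|t\pm u|^2/4},
\]
and $r(u)=0$ if $u$ vanishes on some $U$. Put $M'=M_1+M_2$. The covariance in C1 involves three vectors $u$. Each vanishes on the gap and is constant on at most $M'+3$ intervals covering $[1,m]$. There are three cases.

If $g\ge2w$, the gap contains some $U$, and the covariance is zero.

If $g<2w$ and $M'>w$, then $3e^{-g}2^{3M'}\ge2$, which bounds any such covariance.

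Suppose that $g<2w$ and $M'\le w$. On an interval of length $k$, the squared distance from $t$ to the constants is $\theta^2(k^3-k)/(12m^2)$. By convexity,
\[
|t\pm u|^2\ge\frac{\theta^2m}{24(w+3)^2}\ge8w.
\]
The covariance is therefore at most $3e^{-2w}\le3e^{-g}$ in modulus.

Thus C1 holds with $\lambda_0=3$, $\lambda_1=1$, $\lambda_2=3$ and $\eps_0=1$, uniformly in $w$.

\emph{Distance to the Gaussian law.} The integral of $\cos\langle t,x\rangle$ is $1/4+o(1)$ under $\nu$ and $o(1)$ under $\gamma$. Summation by parts gives $|\langle t,x-y\rangle|\le3\theta\|x-y\|_*$. Suppose that a coupling of $\nu$ and $\gamma$ had $\PP(\|x-y\|_*>1/(30\theta))<1/20$. Then the two integrals would differ by at most $1/10+2/20<1/4$, which is impossible for large $w$. Note that $1/\theta\asymp m^{1/8}(\log m)^{-1/2}$.

Now concatenate independent blocks with $w=2^k$, $k\ge k_0$. At most one block meets both sides of a given gap, so C1 is preserved. For large $N$, the interval $[1,N]$ contains a block of length at least $N/32$. The error on that block is at most $2\Delta_N$. \qed

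\subsection{Proof of Theorem \ref{T:single}}
We may assume $\eps<1/2-\beta'$. Let $g_k=\lceil k^22^{k/2}\rceil$ and $B_k=(2^k+g_k,2^{k+1}]$. Cut $B_k$ into at most $2^{k/2+1}$ intervals of length at most $2^{k/2}$.

Let $Z_k$ be the vector of observations of the sums of $X$ over these intervals. They are defined as in Section~\ref{S:obs}, with three changes: the modulus is $2\cdot4^k+1$, there is no uniform part, and $\mathsf v(y)$ is proportional to $\sinc^{2r}(\eps_0y/2r)$ for a large fixed $r$.

Before reduction by the modulus, the observation errors are conditionally independent, centered by Poisson summation, and have bounded moments of order $2r-2$. By the inequalities of Rosenthal and Doob, their partial sums are at most $2^{k(1/4+\eps/2)}$ outside an event of probability $C2^{-kp}$. By Proposition~\ref{P:max}, the reduction changes no value outside an event of probability $C\Lambda^C2^{-kp}$.

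By \eqref{fourier}, $Z_k$ and $(Z_l)_{l<k}$ are independent up to a total variation error of
\[
\lambda_0e^{-\lambda_1g_k}2^{Ck2^{k/2}}\le2^{-kp}
\]
for $k\ge k_0$, where $2^{k_0}\le C\Lambda^C$. Berbee's coupling lemma \cite{Ber} gives independent copies $Z_k^*$ of the $Z_k$ with $\PP(Z_k^*\ne Z_k)\le2^{-kp}$.

Take the construction of Theorem~\ref{T:main} on $B_k$, with $\eps/2$ in place of $\eps$. Independently for each $k\ge k_0$, draw a pair $(X^*,W)$ from this construction, conditioned on the observation vector of $X^*$ being $Z_k^*$. Choose the remaining $W_i$ independently. All the $W_i$ are then independent standard normal.

Outside the exceptional events, the partial sums of $X$ and $X^*$ on $B_k$ differ only by observation errors and by oscillations inside the short intervals. Proposition~\ref{P:max} controls these oscillations and the omitted interval of length $g_k$. So the error $\Delta^{(k)}$ on $(2^k,2^{k+1}]$ satisfies
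\[
\PP(\Delta^{(k)}>y)\le C\Lambda^C2^ky^{-p}\log^{p-1}(1+y),\qquad y\ge c2^{k(\beta'+\eps)},
\]
for any fixed $c>0$. For $y\ge2^k$ or $k<k_0$, this follows from Proposition~\ref{P:max} alone.

Let $2^m\le N<2^{m+1}$. Apply the last bound with $y=cx2^{-(m-k)/(2p)}$, sum over $k\le m$, and treat the index $1$ by Markov's inequality. This gives \eqref{main}. The Borel--Cantelli lemma along $N=2^m$ gives the almost sure bound. \qed

\section{A maximal inequality}\label{S:max}

\begin{proposition}\label{P:max}
Assume C1, C2 and $\E X_i=0$. For an interval $I$ of length $L$ and $x\ge L^{1/2+\eps}$,
\[
\PP\Big(\max_{I'\subset I}|S(I')|>x\Big)\le C\Lambda^CL\,x^{-p}\log^{p-1}(1+x),
\]
where the maximum is over subintervals.
\end{proposition}

\begin{proof}
In this proof the constants $C$ include powers of $\Lambda$. We may assume that $x$ is large. Fix a large integer $r$, then a large constant $A$, and put $m=\lceil A\log x\rceil$. If $L\le m$, Markov's inequality suffices. Otherwise cut $I$ into $k\le2L/m$ blocks of length $m$, the last possibly shorter, with sums $S_b$. Put $a=m^px^{-p}$. We must prove the bound $Cka$.

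By Markov's inequality, the probability that the sum of the $|X_i|$ over some block exceeds $x/8$ is at most $Cka$. So it suffices to control the partial sums of the $S_b$, and we treat odd and even $b$ separately.

Choose a real trigonometric polynomial $\psi$ with $\psi(y)=y+O(|y|^p)$ near $0$. Then $|\psi(y)-y|\le C|y|^p$ and $|\psi(y)|\le C\min\{|y|,1\}$ for all $y$. The variables $\zeta_b=\psi(S_b/x)-\E\psi(S_b/x)$ satisfy
\[
\E|S_b/x-\zeta_b|\le Ca,\qquad\E\zeta_b^2\le Cm^2x^{-2},\qquad\E\zeta_b^{2r}\le Ca.
\]
By the first bound and Markov's inequality, we may replace $S_b/x$ by $\zeta_b$.

Consider indices of one parity. By \eqref{fourier}, the mixed moments of the $\zeta_b$ of degree at most $4r$ are within $Cx^{-8r-2p}$ of those of independent copies. Since $k\le x^{2/(1+2\eps)}$ and $r$ is large, Rosenthal's inequality \cite{Ros} gives
\[
\E\,\zeta(B)^{2r}\le C|B|a,\qquad\E\,\zeta(B)^{2r}\zeta(B')^{2r}\le C\big((|B|+|B'|)a\big)^2
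\]
for disjoint sets $B,B'$ of such indices. Here $\zeta(B)=\sum_{b\in B}\zeta_b$.

Let $s_j$ be the partial sums of these variables and $s$ their total. By \cite[Theorem 12.1]{Bil}, the second moment bound, for adjacent ranges $B,B'$, implies
\[
\PP\big(\max_j\min\{|s_j|,|s-s_j|\}\ge\lambda\big)\le C\lambda^{-4r}(ka)^2.
\]
The first gives $\PP(|s|\ge\lambda)\le C\lambda^{-2r}ka$. Since $|s_j|\le\min\{|s_j|,|s-s_j|\}+|s|$, and we may assume $ka\le1$, the result follows.
\end{proof}

\section{Appendix}\label{S:app}

\subsection{A quantile coupling}

\begin{lemma}\label{L:quant}
Let $\eta\le1/10$ and let $\lambda$ be a probability measure. Suppose that the law of $(Y,\zeta)$ is within $\varsigma$, in total variation, of a measure with density in $[1-\eta,1+\eta]$ with respect to $\lambda\otimes N(0,v)$. Then there is a r.v.\ $G$ with law $N(0,v)$, independent of $Y$, such that $\PP(|G-\zeta|>C\eta\sqrt v)\le C\varsigma$.
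\end{lemma}

\begin{proof}
Take $v=1$ and normalize the approximating measure. Under it, both conditional tails of $\zeta$ given $Y$ are within a factor $1\pm3\eta$ of the Gaussian tails. The logarithmic derivative of the upper Gaussian tail is bounded away from zero on $[-1,\infty)$. By this and symmetry, the conditional quantile transform $G_1$ satisfies $|G_1-\zeta|\le C\eta$ everywhere.

Under the true law, $(Y,G_1)$ is within $C\varsigma$ of the product of the law of $Y$ and $N(0,1)$. A maximal coupling, conditionally on $Y$, gives $G$.
\end{proof}

\subsection{Entropy in one direction}
Let $\nu$ have finite entropy and let $\mathbf e$ be a unit vector. Write $\Ent_{\mathbf e}(\nu)$ for $\Ent(\nu)$ minus the entropy of the projection of $\nu$ on $\mathbf e^\perp$. Let $\Pi$ be the projection on the orthogonal complement of an orthonormal family $(\mathbf e_i)$. The subadditivity of entropy \cite[Chapter 4]{BLM} states that
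\begin{equation}\label{tensor}
\Ent(\nu)-\Ent(\Pi\nu)\le\sum_i\Ent_{\mathbf e_i}(\nu).
\end{equation}

\begin{lemma}\label{L:ent}
Suppose also that $\nu$ has compact support, on which $|x\cdot\mathbf e|\le r$, where $r\ge1$. Then
\[
\Ent_{\mathbf e}(\nu)\le\sup_\psi\int(\partial_{\mathbf e}\psi-\psi\,x\cdot\mathbf e)\,d\nu,
\]
where $\psi$ ranges over compactly supported $C^1$ functions with $|\psi|\le Cr$.
\end{lemma}

\begin{proof}
Write $x=(y,s)$ with $s=x\cdot\mathbf e$. By the variational formula for relative entropy, $\Ent_{\mathbf e}(\nu)$ is the supremum of $\int\phi\,d\nu$ over bounded $C^1$ functions $\phi$ with bounded derivative and $\int e^{\phi(y,s)}\varphi_1(s)\,ds=1$ for all $y$.

Put $\tilde\phi=\phi$ where $\phi\ge0$, and $\tilde\phi=e^\phi-1$ elsewhere. Then $\max\{\phi,-1\}\le\tilde\phi\le e^\phi-1$. So the Gaussian mean $m(y)$ of $\tilde\phi(y,\cdot)$ lies in $[-1,0]$. The function
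\[
\psi(y,s)=\frac1{\varphi_1(s)}\int_{-\infty}^s\big(\tilde\phi(y,u)-m(y)\big)\varphi_1(u)\,du
\]
satisfies $\partial_s\psi-s\psi=\tilde\phi-m\ge\phi$.

By Jensen's inequality, the Gaussian integral of $\phi^+$ over a half-line of measure $a$ is at most $a\log(2/a)$. Use the smaller of the two half-lines ending at $s$. This gives $|\psi|\le C(1+|s|)$. Finally, multiply $\psi$ by a smooth cutoff which equals $1$ near the support of $\nu$ and vanishes for $|s|>2r$.
\end{proof}

\end{document}
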